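\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\title{Complex tori without subvarieties\\ which satisfy the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold. A Hodge class on $X$ is a rational cohomology class of some type $(p,p)$. We call a class {\it analytic} if it is a rational combination of Chern classes of coherent analytic sheaves. Analytic classes are Hodge classes. They form a ring, and they are preserved by pull-backs and push-forwards (see \cite[\S1]{Vo}, \cite{OTT}). On a projective manifold they are the classes of algebraic cycles.

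Voisin \cite{Vo} proved that a Hodge class need not be analytic. Her example is a torus of Weil type. This means that an imaginary quadratic field $K$ acts up to isogeny on a torus $X$ of dimension $2m$, and that the subspace $\bigwedge_K^{2m}H^1(X,\Q)$ of $H^{2m}(X,\Q)$ consists of Hodge classes, the Weil classes. She uses three properties of the very general such torus of dimension four. Its N\'eron--Severi group is zero, its proper analytic subsets are finite, and its Hodge classes of degree $4$ are orthogonal to the square of a K\"ahler class. The first two properties remove the classical sources of analytic classes. This leaves the following question.

{\it Can Weil classes be analytic on a torus which has no subvarieties and no line bundle with non-zero Chern class?}

We show that they can, and that such a torus may satisfy the Hodge conjecture in full, together with all its powers.

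\begin{theo}\label{main}
There is a six-dimensional family of eight-dimensional complex tori of Weil type for $K=\Q(\sqrt{-3})$, whose very general member $X$ has the following properties.
\begin{enumerate}
\item $NS(X)=0$, and every proper closed analytic subset of $X$ is finite.
\item $X$ carries a stable reflexive sheaf with $c_1=0$ and $c_2\neq0$.
\item Every Hodge class on every power of $X$ is analytic. In particular, so are the Weil classes of $X$.
\end{enumerate}
\end{theo}

These are the Kuga--Satake tori of the quadratic space $U^3\oplus\langle-1\rangle\oplus\langle-3\rangle$, where $U$ is the hyperbolic plane. The family contains five-dimensional families of simple abelian eightfolds, for which the same proof gives the usual Hodge conjecture (Corollary \ref{proj}).

The closest earlier result is due to Markman \cite{Ma1}. From moduli spaces of sheaves on abelian surfaces, he obtains a non-zero analytic class of degree $4$ on a five-dimensional family of four-dimensional tori. The very general one has only scalar endomorphisms, hence no Weil classes. We know of no published example of a simple non-algebraic torus of dimension greater than four with a stable reflexive sheaf which is not projectively flat.

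In section \ref{crit} we prove a criterion, valid in any dimension, which turns a Lagrangian submanifold of an abelian variety into a stable sheaf on non-algebraic tori of twice the dimension. In section \ref{ex} we apply it to the Lagrangian surfaces discovered by Schoen \cite{Sc}. The idea of starting from the Fourier--Mukai transform of an exterior product $F\boxtimes F^\vee$ is Markman's \cite{Ma1,Ma3}. Lagrangian subvarieties of hyperk\"ahler manifolds are used to construct hyperholomorphic sheaves in \cite{Ma2} and \cite{HS}. The deformation is provided by Verbitsky's theorem \cite{Ve}, which rests, like the appendix of \cite{Vo}, on the work of Bando and Siu \cite{BS}.

In the appendix we show that, on tori, a single further operation suffices to repair the Hodge conjecture. Say that a pair $(X,\alpha)$ {\it deforms} to $(X',\alpha)$ if $X$ and $X'$ are joined by a path of complex structures, on a fixed real torus, for all of which $\alpha$ is a Hodge class. The following extends theorems of Deligne \cite{De} and Andr\'e \cite{An} on abelian varieties, by their method.

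\begin{theo}\label{def}
Let $\alpha$ be a Hodge class on any complex torus $X$. Then $(X,\alpha)$ deforms to a pair $(X',\alpha)$ with $\alpha=\sum f_j^*\beta_j$, where the $f_j:X'\to Y_j$ are homomorphisms of complex tori, and each $(Y_j,\beta_j)$ deforms to an abelian variety with a polynomial in divisor classes.
\end{theo}

These results fall short of describing the analytic classes of an arbitrary torus. We do not know whether the criterion has examples in higher dimension. Nor do we obtain the algebraicity of the Weil classes of a general abelian eightfold; an announced proof of the split case has been withdrawn (see \cite{LS}).

\section{A criterion for the existence of stable sheaves}\label{crit}

We view a class of degree $2$ on a torus both as a constant $2$-form and as a skew map $H_1\to H^1$. Let $B$ be an abelian variety of dimension $2n\geq4$, and let $\Theta$ be the class of an ample line bundle $L$. For $v\in H^2(B)$ put $\gamma_v=\Theta^{-1}v$. This endomorphism of $H_1(B)$ is self-adjoint for $\Theta$. We make the following assumptions.

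\begin{enumerate}
\item\label{h1} There is a sub-Hodge structure $V'\subset H^2(B,\Q)$ with $h^{2,0}=1$, such that $\gamma_v^2=-q(v)\,{\rm Id}$ for $v\in V'$, where $q$ is a non-degenerate quadratic form of signature $(2,k)$.
\item\label{h2} $B$ is simple. The Hodge classes on its powers are invariant under the Lie algebra $\g'\cong{\mathfrak{so}}(V')$ spanned by the $\gamma_v\gamma_w$ with $v\perp w$.
\item\label{h3} There is a smooth connected subvariety $Z\subset B$ of dimension $n$, stable under no non-zero translation, on which $V'$ restricts to zero, and such that $c_1(K_Z)=a\Theta|_Z$ for some $a\in\Q$.
\end{enumerate}

Let $\sigma$ generate $V'^{2,0}$. By type, $\gamma_\sigma^2=0$, so $q(\sigma)=0$. The endomorphism $\gamma_{{\rm Re}\,\sigma}$ anticommutes with the complex structure, so it is skew for the metric defined by $\Theta$. Hence $q({\rm Re}\,\sigma)>0$. Thus $\sigma$ is non-degenerate, and $Z$ is Lagrangian.

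\medskip
We first define a family of tori. For homomorphisms $f,f'$ to $B$, possibly with rational coefficients, write
$$v[f]=f^*v,\qquad v[f,f']=v[f+f']-v[f]-v[f'].$$
Let $X_0=B\times B$, with projections $x,y_0$, and put $y=y_0+\frac a4x$. We identify $H=H_1(X_0,\Q)$ with $H_1(B,\Q)^2$ by means of $(x,y)$. Let $V\subset H^2(X_0,\Q)$ be the space of classes
$$w=\lambda\Theta[x]+\mu\Theta[y]+v[x,y],\qquad \lambda,\mu\in\Q,\ v\in V',$$
with the quadratic form $q(w)=\lambda\mu+q(v)$. So $V=V'\oplus U$ has signature $(3,k+1)$. The maps
$$w=\Theta\begin{pmatrix}\lambda&\gamma_v\\ \gamma_v&\mu\end{pmatrix}:H\to H^*,\qquad
\tilde w=\begin{pmatrix}\mu&-\gamma_v\\ -\gamma_v&\lambda\end{pmatrix}\Theta^{-1}:H^*\to H$$
satisfy $\tilde ww=q(w)$ and $w\tilde w=q(w)$. Therefore $H$ is a module over the even Clifford algebra of $V$. The operators $A=\tilde w_1w_2$, with $w_1\perp w_2$, span a Lie algebra $\g\cong{\mathfrak{so}}(V)=\bigwedge^2V$. It acts by derivations on the cohomology of $X_0$ and of its powers. The subspace $V$ is the standard representation, because
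$${}^tAw+wA=2(w,w_1)w_2-2(w,w_2)w_1.$$
The subalgebra ${\mathfrak{so}}(V')$ acts on $H$ as $\g'$ acting diagonally.

Let $\mathcal D$ be the space of oriented positive planes in $V_\R$. It is a connected open subset of a complex quadric of dimension $k+2$. If $(e_1,e_2)$ is an oriented orthonormal basis of $P\in{\mathcal D}$, then $J_P=\tilde e_2e_1$ is a complex structure on $H_\R$, the one for which $e_1+ie_2$ has type $(2,0)$. Let $X_P$ be the resulting complex torus. We have $X_0=X_{P_0}$, where $P_0$ is spanned by the real and imaginary parts of $\sigma[x,y]$.

\begin{prop}\label{criterion}
Under the assumptions above, every torus $X_P$ carries a reflexive sheaf, stable for some K\"ahler class, whose classes $ch_1$ and $ch_2$ are $\g$-invariant, with $ch_2\neq0$.
\end{prop}

We shall construct the sheaf on $X_0$ and then move it. For $t>0$, the class $\omega_t=t\Theta[x]+\Theta[y]$ is K\"ahler on $X_0$.

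\begin{prop}\label{start}
There is a reflexive sheaf $\mathcal E$ on $X_0$ which is $\omega_t$-stable for all large real $t$, and whose classes $ch_1$ and $ch_2$ are $\g$-invariant, with $ch_2\neq 0$.
\end{prop}

We first explain why this is enough.

\medskip
{\bf Proof of Proposition \ref{criterion}.}
Let $W\subset V_\R$ be an oriented positive three-dimensional space, with oriented orthonormal basis $(e_1,e_2,e_3)$. The map $e_1\tilde e_2e_3:H_\R\to H_\R^*$ is symmetric, invertible and independent of the basis. For $W=P_0\oplus\R\omega_t$, it is a positive multiple of the K\"ahler metric of $\omega_t$. The space of unoriented positive three-spaces is connected, so this map is positive definite for one of the two orientations of every $W$. We obtain a flat hyperk\"ahler structure. Its complex structures are the $J_P$ with $P\subset W$, its K\"ahler forms are the unit vectors of $W$, and its Lie algebra ${\mathfrak{su}}(2)$ is $\bigwedge^2W\subset\g_\R$.

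We use the following theorem of Verbitsky \cite[\S3]{Ve}.

\smallskip
{\it Let $\mathcal F$ be a stable reflexive sheaf on a compact hyperk\"ahler manifold, for one of its induced complex structures. If $c_1({\mathcal F})$ and $c_2({\mathcal F})$ are $SU(2)$-invariant, then for each induced complex structure there is a stable reflexive sheaf with the same rank, $c_1$ and $c_2$.}

\smallskip
\noindent(The new sheaf is defined by the Bando--Siu connection of $\mathcal F$, whose curvature is $SU(2)$-invariant. The classes $c_1,c_2$ are determined away from the singular set, which has real codimension at least $6$.)

The Hodge classes on the powers of $X_P$ are the rational classes killed by $J_P$. Call $P$ {\it generic} if they are all $\g$-invariant. Since the $J_P$ span $\g_\R$, the generic planes are the complement of a countable union of proper analytic subsets of $\mathcal D$. Call $W$ generic if every rational class killed by $\bigwedge^2W$ is $\g$-invariant. A space $W$ which contains a generic plane is generic. Conversely, a proper subalgebra of ${\mathfrak{su}}(2)$ has dimension at most one, so all but countably many planes of a generic $W$ are generic.

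Suppose that $P$ is generic. The first Chern class of any sheaf on $X_P$ is $\g$-invariant, hence $SU(2)$-invariant for every $W\supset P$. It therefore has degree zero for all the corresponding K\"ahler forms. So a sheaf is stable for one of these forms if and only if it has no non-zero subsheaf of smaller rank, and it is then stable for all of them. Call a generic plane $P$ {\it good} if $X_P$ carries such a reflexive sheaf, with the same $c_1$ and $c_2$ as $\mathcal E$. By Verbitsky's theorem, if $W$ contains a good plane, then all its generic planes are good.

{\it There is a good plane.} Put $W_t=P_0\oplus\R\omega_t$. Suppose that a rational class is killed by $\bigwedge^2W_t$ for two values of $t$. It is a Hodge class on a power of $X_0$, so it is killed by ${\mathfrak{so}}(V')$ by assumption \ref{h2}. It is also killed by $P_0\wedge U_\R$. These generate $\g_\R$. Hence $W_t$ is generic for all but countably many $t$. We apply Verbitsky's theorem to $\mathcal E$ for one large such $t$.

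{\it All generic planes are good.} Let $P_1\in{\mathcal D}$ have orthonormal basis $(e_1,e_2)$, and let $c\perp P_1$ be a positive vector. Let $P,P'$ be generic planes close to $P_1$. Choose $b\in P$ close to $e_1$ and $b'\in P'$ close to $e_2$. The three spaces
$$P\oplus\R c,\qquad\langle b,b',c\rangle,\qquad P'\oplus\R c$$
are positive. The first and the last are generic, so $b$ and $b'$ can be chosen so that $\langle b,c\rangle$ and $\langle b',c\rangle$ are generic planes. Hence $P$ is good if and only if $P'$ is. The claim follows because $\mathcal D$ is connected and the generic planes are dense.

Finally, let $P$ be arbitrary. The space $P\wedge P^\perp$ generates $\g_\R$. So for each rational class which is not $\g$-invariant, the vectors $\omega\in P^\perp$ such that $P\wedge\omega$ kills it form a proper subspace. Hence $P$ lies in a generic $W$. This $W$ contains a good plane, and Verbitsky's theorem applies once more.
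\cqfd

For Proposition \ref{start} we need a property of the difference map
$$d:Z\times Z\to B,\qquad(s,s')\mapsto s-s'.$$

\begin{lemm}\label{finite}
Only finitely many fibres of $d$ have positive dimension.
\end{lemm}

{\bf Proof.} Otherwise there is an irreducible $D\subset Z\times Z$ which maps, with fibres of positive dimension, onto a variety $\Sigma$ of positive dimension. Take a general point $b\in\Sigma$, a non-zero vector $\tau\in T_b\Sigma$ and a component $\Gamma$ of the fibre $D_b$. At a general point $(s,s')$ of $\Gamma$, generic smoothness gives $\tau\in T_sZ+T_{s'}Z$. The tangent space to $pr_1(\Gamma)\cong\Gamma$ is contained in $T_sZ\cap T_{s'}Z$. As $Z$ is Lagrangian, this intersection is $\sigma$-orthogonal to $\tau$. So the non-zero $1$-form $\sigma(\tau,\cdot)$ vanishes on $pr_1(\Gamma)$, and hence on the abelian subvariety that it generates. This is impossible, because $B$ is simple.
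\cqfd

{\bf Proof of Proposition \ref{start}.}
By Lemma \ref{finite}, $d$ is surjective, and it is finite and flat outside a finite subset of $B$. Consider
$$p=d\times{\rm Id}:Z\times Z\times B\to X_0.$$
We denote the projections of the source by $s,s',y_0$, so that $x=s-s'$ there, and we put $u=s+s'$. Define
$${\mathcal M}=s^*K_Z\otimes(u+y_0)^*L\otimes u^*L^{-1}\otimes y_0^*L^{-1},\qquad{\mathcal E}=(p_*{\mathcal M})^{**}.$$
Away from a subset of codimension $2n\geq4$, the sheaf $\mathcal E$ is locally free and equal to $Rp_*{\mathcal M}$. So the two have the same $ch_j$ for $j\leq2$.

{\it The Chern character.} The normal bundle of $Z$ is $\Omega_Z$, so $td(T_Z)\,td(\Omega_Z)=1$. This gives $td(T_Z)=\exp(-c_1(K_Z)/2)$. For any $v\in H^2(B)$ we have
\begin{equation}\label{polar}
v[u,x]=2(v[s]-v[s']).
\end{equation}
By the Grothendieck--Riemann--Roch formula and the choice of $y$,
\begin{equation}\label{ch}
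ch(Rp_*{\mathcal M})=p_*\exp\Bigl(\Theta[u,y_0]+\frac a2(\Theta[s]-\Theta[s'])\Bigr)=p_*\exp\Theta[u,y].
\end{equation}
Write
$$H^*(Z\times Z\times B)=H^*(Z\times Z)\otimes y^*H^*(B),\qquad H^*(X_0)=x^*H^*(B)\otimes y^*H^*(B).$$
By the projection formula, $p_*=d_*\otimes{\rm Id}$. The class $\Theta[u,y]$ has bidegree $(1,1)$ in this decomposition, and $d_*$ preserves degrees. Hence $ch_j$ has bidegree $(j,j)$.

{\it Invariance.} The Lie algebra $\g$ is generated by $V'\wedge U$, hence by the operators
$$D_v=\begin{pmatrix}0&0\\ \gamma_v&0\end{pmatrix},\qquad D'_v=\begin{pmatrix}0&\gamma_v\\0&0\end{pmatrix},\qquad v\in V',\ q(v)\neq0.$$
Up to sign, $D_v$ acts on $H^*(X_0)$ as the derivation which kills $x^*H^1(B)$ and sends $y^*\eta$ to $x^*(\eta\circ\gamma_v)$. The same formula defines a derivation of $H^*(Z\times Z\times B)$ which kills $H^*(Z\times Z)$. By the projection formula, $p_*$ intertwines the two. The second one sends $\Theta[u,y]$ to $v[u,x]$, which is zero by (\ref{polar}) and assumption \ref{h3}. Thus $D_v$ kills the class (\ref{ch}).

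Now $D_v$ and $D'_v$ generate a copy of ${\mathfrak{sl}}_2$, with semisimple element ${\rm diag}(1,-1)$. A class of bidegree $(j,j)$ has weight zero. A vector of weight zero which is killed by $D_v$ is also killed by $D'_v$. So the class (\ref{ch}) is $\g$-invariant.

{\it Non-vanishing.} In the identity $\Theta[u+y]^{2n+1}=0$, the part of degree $4n$ in $y$ gives
$$\Theta[u,y]^2\,\Theta[y]^{2n-1}=-\frac1n\,\Theta[u]\,\Theta[y]^{2n}.$$
Therefore
$$\int_{X_0}ch_2({\mathcal E})\,\Theta[x]^{2n-1}\Theta[y]^{2n-1}=-\frac1{2n}\int_B\Theta^{2n}\cdot\int_{Z\times Z}\Theta[u]\,\Theta[x]^{2n-1}.$$
A multiple of $\Theta[x]^{2n-1}$ is the class of a curve through a general point of $Z\times Z$. The map $u$ does not contract this curve, because its differential has everywhere the same rank as that of $d$. So the last integral is positive, and $ch_2({\mathcal E})\neq0$.

{\it Stability.} For general $b\in B$, let $(s_i,s'_i)$ be the points of $d^{-1}(b)$, and put $u_i=s_i+s'_i$. The restriction of $\mathcal E$ to $\{b\}\times B$ is the direct sum of the line bundles $t_{u_i}^*L\otimes L^{-1}\in{\rm Pic}^0(B)$. These are pairwise distinct. Indeed, if two of them agree, then $\tau=s_i-s_j$ is a non-zero element of a fixed finite group. So $s_i$ lies in one of finitely many proper subvarieties $Z\cap(Z+\tau)$ of $Z$, which does not happen for general $b$.

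Let ${\mathcal F}\subset{\mathcal E}$ be a non-zero saturated subsheaf of smaller rank. Its degree on a general fibre $\{b\}\times B$ is an integer $\leq0$. If this degree were zero, the restriction of $\mathcal F$ would be the sum of some of the line bundles above. Over a dense Zariski open subset of $B$, this would select a non-empty proper subset of $d^{-1}(b)$, locally constant in $b$. This contradicts the irreducibility of $Z\times Z$. Hence
$$c_1({\mathcal F})\,\Theta[x]^{2n}\Theta[y]^{2n-1}\leq-1.$$
The sheaf $\mathcal E$ embeds in a sum of copies of a line bundle, and $\Theta[x],\Theta[y]$ are nef. So there is a constant $C_0$, independent of $\mathcal F$, such that
$$c_1({\mathcal F})\,\Theta[x]^{2n-1}\Theta[y]^{2n}\leq C_0.$$
Now $\omega_t^{4n-1}$ is a positive multiple of $t\Theta[x]^{2n}\Theta[y]^{2n-1}+\Theta[x]^{2n-1}\Theta[y]^{2n}$. Thus $\mathcal F$ has negative $\omega_t$-degree when $t>C_0$. The degree of $\mathcal E$ is zero, since $c_1({\mathcal E})$ has bidegree $(1,1)$. This proves stability.
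\cqfd

\section{Constructing the tori}\label{ex}

The surface $Z$ will be one of Schoen's \cite{Sc}, obtained by smoothing a reducible surface with the help of Bloch's semiregularity theorem. We go through the construction, since we need to follow some cohomology classes along it.

Let $C$ be a curve of genus $2$, embedded in its Jacobian $J$, with class $\theta$. In $B_0=J\times J$ consider
$$Z_0=Z_1\cup Z_2,\qquad Z_1=\Delta_J,\quad Z_2=C\times C.$$
The two components meet cleanly along the diagonal $\Delta_C\cong C$. Near this curve, $Z_0$ has equations $z_1z_2=z_3=0$ in suitable coordinates. Put $\theta_i=\theta[pr_i]$, $\delta=\theta[pr_1,pr_2]$ and
$$\Theta=2\theta_1+2\theta_2-\delta,\qquad\xi=\theta_1+\theta_2-2\delta.$$
The class $\Theta$ is ample. Let $V'$ be spanned by $\xi$ and by the classes $\hat\eta=pr_1^*\eta-pr_2^*\eta$, where $\eta\in H^2(J,\Q)$ is primitive. On $H_1(B_0,\Q)=H_1(J,\Q)\otimes\Q^2$ we have
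$$\gamma_\xi=-{\rm Id}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_{\hat\eta}=\theta^{-1}\eta\otimes\frac13\begin{pmatrix}2&-1\\1&-2\end{pmatrix}.$$
These anticommute. The Pfaffian Cayley--Hamilton identity gives $(\theta^{-1}\eta)^2=-\frac12\int_J\eta^2$. So assumption \ref{h1} holds on $B_0$, with
$$q(\hat\eta+c\xi)=\frac16\int_J\eta^2-c^2,\qquad V'\cong U^2\oplus\langle-1\rangle\oplus\langle-3\rangle.$$

The classes $\hat\eta$ vanish on $Z_1$ and $Z_2$, which are therefore Lagrangian. On $C\times C$, let $F$ be the sum of the classes of the fibres of the two projections. Then $\theta_1+\theta_2=2F$ and $[\Delta_C]=F-\delta$. On $Z_1$ we have $\delta=2\theta$. Hence
\begin{equation}\label{restr}
\xi|_{Z_1}=-2[C],\quad\xi|_{Z_2}=2[\Delta_C],\quad\Theta|_{Z_1}=2[C],\quad\Theta|_{Z_2}=3F+[\Delta_C].
\end{equation}
In particular
\begin{equation}\label{kill}
v\cup[Z_0]=0\quad\hbox{for all }v\in V'.
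\end{equation}

It follows that $[Z_0]$ is $\g'$-invariant. Indeed, let $w\in V'$ with $q(w)\neq0$. Then $w$ is a symplectic form, so the operator $L_w=w\cup{}$ belongs to an ${\mathfrak{sl}}_2$-triple with lowering operator $\Lambda_w$. The class $[Z_0]$ is of middle degree and is killed by $L_w$, hence by $\Lambda_w$. For $v\perp w$ it is then killed by $[L_v,\Lambda_w]$, which is the derivation induced by the traceless endomorphism $\pm\gamma_w^{-1}\gamma_v$.

The complex structure of $B_0$ is $\gamma_{{\rm Im}\,\sigma}^{-1}\gamma_{{\rm Re}\,\sigma}\in\g'_\R$. Its conjugates under the connected spin group of $V'_\R$, which preserves $\Theta$ and $V'$, form the Kuga--Satake family of $V'$. This is a four-dimensional family of polarized abelian fourfolds $B_t$. Assumption \ref{h1} holds on each $B_t$, and $[Z_0]$ remains a Hodge class. For very general $t$, the Hodge classes on the powers of $B_t$ are the $\g'$-invariant ones. The two half-spin representations of $\g'$ have dimension $4$. They are conjugate over $\Q$, since the even Clifford algebra has centre $\Q(\sqrt{-3})$. So $H_1(B_t,\Q)$ is irreducible, and assumption \ref{h2} holds for very general $t$.

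\begin{prop}\label{schoen}
Some $B_t$ satisfying assumption \ref{h2} contains a smooth connected surface $Z$ with $V'|_Z=0$ and $c_1(K_Z)=\frac23\Theta|_Z$.
\end{prop}

{\bf Proof.} Let $\mathcal N$ be the normal bundle of the local complete intersection $Z_0$. The canonical bundle of $B_0$ is trivial and $\mathcal N$ has rank $2$, so ${\mathcal N}^*\otimes\omega_{Z_0}\cong{\mathcal N}$. Semiregularity of $Z_0$, in the sense of \cite{Bl}, therefore means that
\begin{equation}\label{semi}
H^1(B_0,T_{B_0})\to H^1(Z_0,{\mathcal N})
\end{equation}
is surjective. We check this first.

Identify $T_{B_0}$ with $\Omega_{B_0}$ by $\sigma$. The kernel of $T_{B_0}\to{\mathcal N}$ consists of the vector fields tangent to both $Z_i$. They correspond to the $1$-forms which vanish on both $Z_i$. So the image is the sheaf $\tilde\Omega\subset\Omega_{Z_1}\oplus\Omega_{Z_2}$ of pairs of forms which agree on $C$. We get an exact sequence
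\begin{equation}\label{T1}
0\to\tilde\Omega\to{\mathcal N}\to{\mathcal T}^1\to0,
\end{equation}
where ${\mathcal T}^1=N_{C/Z_1}\otimes N_{C/Z_2}\cong{\mathcal O}_C$.

Since $H^0(\Omega_J)\to H^0(\Omega_C)$ is onto, $H^1(\tilde\Omega)$ is the space of pairs in $H^{1,1}(Z_1)\oplus H^{1,1}(Z_2)$ with the same degree on $C$. The space $H^{1,1}(B_0)$ maps onto it. Indeed, it maps onto $H^{1,1}(C\times C)$, and the pair $(\eta,0)$, with $\eta$ primitive, is the image of $pr_1^*\eta$.

It remains to see that $H^1({\mathcal T}^1)\to H^2(\tilde\Omega)$ is injective. Locally, let $Z_1=\{z_2=z_3=0\}$. A section $\phi$ of $\mathcal N$ defines a meromorphic normal vector field
$$\frac{\phi(z_1z_2)}{z_1}\,\partial_2+\phi(z_3)\,\partial_3$$
along $Z_1$. Its contraction with $\sigma$ is a $1$-form on $Z_1$ with a logarithmic pole along $C$, because $\partial_2$ and $T_C$ span the Lagrangian plane $T_{Z_2}$. Its residue is a unit times $\phi(z_1z_2)|_C$. So (\ref{T1}) maps to the residue sequence
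$$0\to\Omega_J\to\Omega_J(\log C)\to{\mathcal O}_C\to0,$$
by an isomorphism on the right-hand terms. The Gysin map $H^1({\mathcal O}_C)\to H^2(\Omega_J)$ is injective by the hard Lefschetz theorem. This proves that (\ref{semi}) is surjective.

Choose a small disc through $0$ in the base of the family, with coordinate $\epsilon$, whose very general point satisfies assumption \ref{h2}. Bloch's theorem \cite[\S7]{Bl} says that a semiregular local complete intersection, in a fibre of a smooth projective family, extends to a flat family over a neighbourhood when its class remains a Hodge class. We thus obtain connected surfaces $Z_\epsilon\subset B_\epsilon$.

This deformation of $Z_0$ is not locally trivial. If it were, the abelian surface $Z_1$ would deform inside $B_\epsilon$, which is simple for very general $\epsilon$. At the first order $m$ where it is not locally trivial, it defines a non-zero section of ${\mathcal T}^1\cong{\mathcal O}_C$, and this section has no zeros. So near each point of $C$ the family is given by $z_1z_2=\epsilon^m\cdot({\rm unit})$. Hence $Z_\epsilon$ is smooth for small $\epsilon\neq0$.

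Let $Z=Z_\epsilon$ for a very general small $\epsilon$, and let $\sigma_\epsilon$ generate $V'^{2,0}$ on $B_\epsilon$. By (\ref{kill}), $\int_Z\sigma_\epsilon\wedge\overline{\sigma_\epsilon}=0$, so $\sigma_\epsilon|_Z=0$. The Hodge structure $V'$ is irreducible, so $V'|_Z=0$.

The dualizing sheaf of $Z_0$ has class $[C]$ on $Z_1$ and $2F+[\Delta_C]$ on $Z_2$. By (\ref{restr}), these are the restrictions of $\frac23\Theta+\frac16\xi$. As $H^1(Z_1)\to H^1(C)$ is onto, $H^2(Z_0,\Q)$ injects into $H^2(Z_1,\Q)\oplus H^2(Z_2,\Q)$. Thus $c_1(\omega_{Z_0})=\frac23\Theta+\frac16\xi$. The total space of the family retracts onto $Z_0$, so the same equality holds on $Z$, where $\xi$ vanishes.
\cqfd

The group of translations preserving $Z$ is finite, because $B_\epsilon$ is simple. After dividing by this group and rescaling $\Theta$, we obtain a pair $(B,Z)$ satisfying the three assumptions of section \ref{crit}. From now on
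$$V\cong U^3\oplus\langle-1\rangle\oplus\langle-3\rangle,\qquad\dim X_P=8,\qquad\dim{\mathcal D}=6.$$
The even Clifford algebra of $V$ has centre $K=\Q(\sqrt{-3})$, which acts on $X_P$ up to isogeny. The two conjugate eigenspaces of $K$ give a decomposition
$$H^1(X_P,\C)=S^+\oplus S^-$$
into the two half-spin representations of $\g_\C={\mathfrak{so}}_8$. The Weil classes span $\bigwedge^8S^+\oplus\bigwedge^8S^-$, which is $\g$-invariant. So every $X_P$ is of Weil type.

We recall some facts about these representations. Each $S^\pm$ has an invariant symmetric tensor $b^\pm$, which identifies $\bigwedge^2S^\pm$ with $\g_\C$. The representation $S^+\otimes S^-$ contains $V_\C$ once. The centre of $Spin_8$ acts on $(S^+,S^-)$ by all four pairs of signs. It follows that $H^2(X_P)$ has no invariants. It also follows that the invariants of $H^4(X_P)$ form a line, spanned by the element
$$\kappa\in{\textstyle\bigwedge^2S^+\otimes\bigwedge^2S^-}$$
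which corresponds to the identity of $\g_\C$. By Proposition \ref{criterion}, this line contains a non-zero analytic class, for every $P$. This one class is enough to produce all the others.

\begin{prop}\label{powers}
Let $R\subset V$ be a non-degenerate rational subspace, possibly zero, such that $R^\perp$ has dimension at least $3$ and contains a positive plane. For very general $P\subset R^\perp_\R$, all Hodge classes on all powers of $X=X_P$ are analytic.
\end{prop}

{\bf Proof.} The $J_P$ with $P\subset R_\R^\perp$ span ${\mathfrak{so}}(R^\perp_\R)$. So for very general $P$, the Hodge classes are the rational invariants of ${\mathfrak{so}}(R^\perp)$. Put $M=H^1(X,\C)$, and regard $M^{\otimes j}$ as a K\"unneth component of $H^j(X^j,\C)$. Every Hodge class on a power of $X$ is a sum of pull-backs, by diagonal maps, of Hodge classes in the $M^{\otimes j}$. It suffices to treat these.

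Let ${\mathcal A}_j\subset M^{\otimes j}$ be the complex span of the analytic classes. The K\"unneth components of an analytic class on $X^j$ are analytic, since they are separated by the multiplications by integers on the factors. The ${\mathcal A}_j$ have the following properties.

\begin{itemize}
\item They are stable under tensor products and permutations.
\item ${\mathcal A}_2$ contains $b^+$, $b^-$ and $R$, by the Lefschetz theorem on $(1,1)$-classes.
\item ${\mathcal A}_4$ contains $\kappa$, viewed as an alternating tensor. To see this, pull back by the sum map $X^4\to X$.
\item They are stable under contraction with the form inverse to $b=b^++b^-$. Indeed, this form is Poincar\'e dual to a non-zero multiple of $b^{15}\in H^{30}(X\times X)$. The contraction is obtained by multiplying by this class and pushing forward.
\end{itemize}

Take an orthogonal basis of $V$ which contains a basis of $R$, and rescale it to an orthonormal basis of $V_\C$. Its real span defines a compact group $Spin(8)$. The $S^\pm$ have invariant real forms on which the $b^\pm$, suitably scaled, are Euclidean. Let $M_0$ be their sum. The tensor $\kappa$ and the basis vectors of $R$ have non-zero multiples which are real with respect to $M_0$.

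We now use Tannaka--Krein duality in the following form (see \cite{Sch}). A graded subalgebra of the tensor algebra of a Euclidean space, which contains the metric tensor and is stable under permutations and contractions, is the algebra of invariants of a closed subgroup of the orthogonal group. Let $\Gamma\subset O(M_0)$ be the group attached to $\bigoplus_j({\mathcal A}_j\cap M_0^{\otimes j})$.

An element of $\Gamma$ fixes $b^+$ and $b^-$, so it is a pair $(g^+,g^-)$ of orthogonal transformations of $S^+$ and $S^-$. It fixes $\kappa$, so $g^+$ and $g^-$ induce the same automorphism of ${\mathfrak{so}}(8)$. This automorphism preserves the isomorphism classes of both half-spin representations, and is therefore inner. Hence $(g^+,g^-)$ differs from an element of $Spin(8)$ by a pair of signs, and so lies in $Spin(8)$. Finally it fixes $R$. So $\Gamma$ lies in the compact form of the connected group $Spin(R^\perp)$, and all ${\mathfrak{so}}(R^\perp)$-invariant tensors belong to the ${\mathcal A}_j$.
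\cqfd

{\bf Proof of Theorem \ref{main}.} Let $X=X_P$ with $P$ generic. As $H^2(X)$ has no $\g$-invariants, $NS(X)=0$. The $\g$-module $H^1(X,\Q)$ is irreducible, so $X$ is simple. A simple torus which contains a proper subvariety of positive dimension is projective (see \cite[\S3]{Vo}), and this proves the first statement. The second is Proposition \ref{criterion}. The third is Proposition \ref{powers} with $R=0$.
\cqfd

\begin{coro}\label{proj}
Let $h\in V$ with $q(h)>0$. The $X_P$ with $P\perp h$ form five-dimensional families of abelian eightfolds of Weil type. The very general one is simple, and the Hodge conjecture holds for all its powers.
\end{coro}

Indeed, $h$ or $-h$ is a rational K\"ahler class on these tori, and Proposition \ref{powers} applies with $R=\Q h$. The space $h^\perp$ has signature $(2,5)$, so its real even Clifford algebra is the algebra of $4\times4$ quaternionic matrices. A module of real dimension $16$ over this algebra is irreducible, which gives the simplicity.
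\cqfd

\section{Appendix}

We prove Theorem \ref{def}. The arguments of \cite{De} and \cite{An} use a polarization to reach abelian varieties with complex multiplication. We work instead with an arbitrary algebraic torus and its splitting field.

Let $H=H^1(X,\Q)$, and let $J$ be the complex structure on $H_\R$. Let $\alpha\in\bigwedge^{2p}H$ be a Hodge class, with $p>0$, and let $G\subset GL(H)$ be the identity component of its stabilizer. This group is defined over $\Q$, and $G(\R)$ contains the circle $\exp(tJ)$. Conjugating $J$ by an element of $G(\R)^0$ deforms the pair $(X,\alpha)$.

Choose a Levi subgroup $G_1$ of $G$ defined over $\Q$. After a conjugation by the unipotent radical, the circle lies in a maximal torus of $G_{1,\R}$. Choose a regular element in the real Lie algebra of this torus, and a nearby rational element of ${\rm Lie}\,G_1$. Their centralizers are conjugate under $G_1(\R)^0$. So after a second conjugation, the circle lies in a torus $T\subset G$ defined over $\Q$. Let $X'$ be the corresponding complex torus.

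Let $E\subset\C$ be a finite Galois extension of $\Q$ which splits $T$, with group $\Pi$. The $T$-module $H$ is a sum of number fields on which $T$ acts by multiplication. So $H\otimes E$ has a basis $(e_s)_{s\in\Sigma}$ of eigenvectors of $T$ which is permuted by $\Pi$. Each $e_s$ has type $(1,0)$ or $(0,1)$ on $X'$. In particular, $E$ is totally imaginary. Write
$$\alpha=\sum_Ac_A\bigwedge_{s\in A}e_s,\qquad c_A\in E^*,$$
where $A$ runs over some subsets of $\Sigma$ with $2p$ elements. Since $\alpha$ is rational, these subsets are permuted by $\Pi$. Since it is a Hodge class, each of them contains exactly $p$ indices of type $(1,0)$.

For such an $A$, regard $H_A=E^A$ as a $\Q$-vector space, and define
$$\phi_A:H_A\to H,\qquad(a_s)\mapsto\sum_{s\in A}{\rm Tr}_{E/\Q}(a_se_s).$$
The map $(a_s)\mapsto(g(a_s))_{s,g}$ identifies $H_A\otimes\C$ with $\C^{A\times\Pi}$. If $(\varepsilon_{s,g})$ is the standard basis, then $\phi_A(\varepsilon_{s,g})=e_{gs}$. Give $\varepsilon_{s,g}$ the type of $e_{gs}$. This is compatible with complex conjugation. So $H_A=H^1(Y_A,\Q)$ for a complex torus $Y_A$, and $\phi_A=f_A^*$ for a homomorphism $f_A:X'\to Y_A$, if the lattice is suitably chosen.

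The class
$$\beta_A=\frac1{|\Pi|}\sum_{g\in\Pi}g(c_A)\bigwedge_{s\in A}\varepsilon_{s,g}$$
is rational, and $\sum_Af_A^*\beta_A=\alpha$. Consider the $E$-linear complex structures on $H_A\otimes\R$ for which every eigenspace of $E$ has Hodge numbers $(p,p)$. That of $Y_A$ is one of them, and $\beta_A$ is a Hodge class for all of them. They form a single orbit under the connected group $GL_{2p}(E\otimes\R)$. This orbit contains the Hodge structure $H^1(C_1^p,\Q)\otimes E$, where $C_1$ is an elliptic curve. The corresponding torus is isogenous to a power of $C_1$, and the Hodge ring of such a power is generated by divisor classes \cite{Mu}. So $(Y_A,\beta_A)$ deforms as required.
\cqfd

\end{document}
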